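\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}

\title{\bf\Large Optimal Integration of Time- and State-domain Information\\
for Volatility Estimation with Many Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Summary \end{center}

Volatility can be estimated from returns that are close in time or from returns that are close in state. We determine how much can be gained by using both when the volatility is an unknown function, of Sobolev smoothness $\beta$, of $d$ observed factors. For periodic functions of Brownian-type factors we find the minimax mean squared error for the current volatility. The result covers every sampling interval $\Delta$, every time span $T\ge1$ and every $d\ge3$, with constants that depend on none of them. When $T$ is at most polynomial in $d$ and $\beta$ is an integer, the error is of order
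\[
\min_{j=0,\ldots,\beta}\bigl(d^{(j-1)/2}\Delta\bigr)^{j/(j+1)} .
\]
In this range, for $\beta>1$, exponential smoothing is rate optimal exactly when $d$ is at least of order $\Delta^{-1/2}$. When $d$ is a smaller power of $1/\Delta$, integration improves the rate by a power of $\Delta$, although no estimator based on remote returns is even consistent. The minimax rate is attained, without knowledge of $\beta$, by an explicit estimator that refreshes the derivatives of order $j$ on windows $d^j$ times as long as the window for the level. Under a Fourier moment condition, the upper bound extends to nonstationary It\^o factors with leverage.

\medskip
\noindent{\it Some key words:} Abel--Goncharov interpolation; Curse of dimensionality; Minimax rate; State-domain; Time-domain; Volatility.

\section{Introduction}

Someone who has to forecast tomorrow's volatility can look at the last few weeks of returns, or at earlier occasions on which the market was in a similar state. The first choice is time-domain smoothing, whose best known example is the exponential smoother of RiskMetrics (Morgan, 1996). The second is state-domain smoothing, that is, nonparametric regression of squared returns on the state. Fan, Fan \& Jiang (2007) proposed to average the two estimators with inverse-variance weights in a one-factor diffusion. Fan, Fan \& Lv (2007) carried the proposal over to volatility matrices, using a factor model to keep the dimension of the state low.

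Averaging two independent estimators can at best halve the variance of the better one, and so two questions remain. What is the best accuracy that \emph{any} use of time and state can deliver? And what becomes of it when there are so many factors that the market never comes back to a state it has visited?

To pose these questions, let a log-price follow $dS_t=\sigma(X_t)\,dB_t$, where $X_t\in\R^d$ is a vector of observed factors. We sample at the times $t_i=i\Delta$ up to $T=n\Delta$, and write $x_i=X_{t_i}$ and $Y_i=\Delta^{-1/2}(S_{t_{i+1}}-S_{t_i})$. Like Fan, Fan \& Jiang (2007), we start from the Euler form
\begin{equation}\label{model}
Y_i=\sigma(x_i)\varepsilon_i,\qquad i=0,\ldots,n-1,
\end{equation}
with independent $N(0,1)$ errors; exact increments are treated in Section 4. The function $v=\sigma^2$ is unknown. The target is the current volatility $\sigma_T^2=v(x_n)$.

A rough count shows what to expect. Suppose that $v$ has two derivatives. A moving average over a time window of length $\tau$ has squared bias of order $\tau$ and variance of order $\Delta/\tau$, which gives the mean squared error $\Delta^{1/2}$. A linear regression on the factors within the window lowers the squared bias to $\tau^2$, but it raises the variance to $d\Delta/\tau$ and gives $(d\Delta)^{2/3}$. There is, however, no reason to use one window for both the level and the slopes. Let the level be refreshed on windows of length $\tau_0$ and the $d$ slopes on longer windows of length $\tau_1$. An error in the slopes is multiplied only by the movement of the factors since the level was last refreshed. The squared bias is therefore $\tau_0\tau_1$, while the variance is $\Delta/\tau_0+d\Delta/\tau_1$. The choice $\tau_1=d\tau_0$ gives $(d\Delta^2)^{1/3}$. For $d=\Delta^{-1/4}$ the first two counts both give $\Delta^{1/2}$, and the third gives $\Delta^{7/12}$.

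We prove that this scheme, continued to all orders and joined to a state-domain fit of the low frequencies, is optimal. Theorem \ref{T1} gives the minimax risk up to constants, uniformly in $n$, $\Delta$ and $d$ and with no logarithmic gap. No sparsity, additivity or index structure is assumed. The harder half is the lower bound, which shows that no procedure can learn the $j$th derivatives on a shorter time scale than this scheme does.

For the time domain, the order $\Delta^{1/2}$ goes back to Foster \& Nelson (1996). For the state domain with one factor, see Florens-Zmirou (1993), Hoffmann (1999) and, for a theory across sampling frequencies, Chorowski (2018). With several factors, Bandi \& Moloche (2018) study kernel estimators under recurrence, and Hoffmann \& Ray (2022) obtain the rate $n^{-2\beta/(2\beta+d)}$ for an ergodic diffusion. The closest recent work is that of Gloter \& Yoshida (2026), who treat volatility driven by mixing covariates over a long span, and of Ribordy (2026), who uses independent paths. These papers keep $d$ fixed and estimate the function on a fixed region or at a fixed point. When $d$ grows and the design is independent, kernel methods with polynomially many observations recover only a polynomial of bounded degree (Ghorbani et al., 2021). That a random-walk design can make learning easier is known for Boolean functions, where the gain is computational (Bshouty et al., 2005; Cornacchia, Mikulincer \& Mossel, 2026). We know of no earlier minimax theory for the current volatility with a growing number of factors.

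\section{Estimation of Volatility}

In Sections 2 and 3 the factors have the form
\[
X_t=X_0+W_t+Z_t .
\]
Here $X_0$ is uniform on $[0,2\pi)^d$, $W$ is a standard Brownian motion, and $Z$ is an independent process with stationary increments, which may be zero or may add correlation and stochastic volatility to the factors. The precise requirements are Conditions (A1) and (A2) in the Appendix. The function $v$ is $2\pi$-periodic in each coordinate, with Fourier coefficients $v_\omega$, and belongs to
\[
\cV_\beta=\Bigl\{v:\ \tfrac12\le v\le\tfrac32,\quad
\|v\|_\beta^2=\sum_{\omega\in\Z^d}|\omega|^{2\beta}|v_\omega|^2\le1\Bigr\}.
\]
For an integer $\beta$, $\|v\|_\beta^2$ is the mean of the sum of squares of all partial derivatives of order $\beta$. When $Z=0$, $\|v\|_1^2$ is the expected quadratic variation of $\sigma_t^2$ per unit of time. The normalization thus bounds the volatility of volatility in the same way in every dimension.

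The \emph{maximum risk} of an estimator $\hat\sigma^2$ is $\sup_{v\in\cV_\beta}E(\hat\sigma^2-\sigma_T^2)^2$. Throughout, $T\ge1$, and $k$ is a known integer with $0<\beta\le k$. The letters $c$ and $C$ denote positive constants that depend only on $\beta$, $k$, the constant $\Lambda$ in the conditions, and the exponent $A$ when one is present. Unless we say otherwise, they do not depend on $n$, $\Delta$ or $d$.

\subsection{Time-domain estimator}

The exponential smoother is
\[
\hat\sigma^2_{ES}=\frac{1-\lambda}{1-\lambda^n}\sum_{i=1}^n\lambda^{i-1}Y_{n-i}^2 .
\]
Its rate cannot be improved without looking at the factors, however smooth $v$ is.

\begin{proposition}\label{P1}
Assume (A1), (A2) and $\Delta\le1$. Every estimator that depends only on $Y_0,\ldots,Y_{n-1}$ has maximum risk at least $c\Delta^{1/2}$. If $\beta\ge1$ and $1-\lambda=\Delta^{1/2}$, then $\hat\sigma^2_{ES}$ has maximum risk at most $C\Delta^{1/2}$.
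\end{proposition}

\subsection{Estimation in state-domain}

A state-domain estimator is nearly independent of a time-domain estimator when it draws on the remote past. With many factors, the remote past alone is of little use.

\begin{proposition}\label{P2}
Assume (A2), and let $n\le d^A$ for a constant $A>0$. Every estimator that depends only on the path of $X$ and on the returns $Y_i$ with $t_i\le T-1$ has maximum risk at least $c$.
\end{proposition}

Hence, when $n\le d^A$, any estimator that beats $\Delta^{1/2}$ must use both the factors and the recent returns.

\section{Dynamic Integration of Time and State Domains}

We first construct the estimator and then state its optimality.

\subsection{The estimator and its dynamic weights}

Let $K=\{K(i,i')\}_{0\le i,i'<n}$ be a nonnegative definite matrix. For a vector $z$ put
\begin{equation}\label{ridge}
\check z_i=K_{i,<i}\,(I+K_{<i,<i})^{-1}(z_0,\ldots,z_{i-1})^\top,\qquad \check z_0=0,
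\end{equation}
where the subscript $<i$ selects the indices $0,\ldots,i-1$. The \emph{ridge forecast} of $v(x_i)$ with kernel $K$ is $\check z_i$ for $z=(Y_0^2,\ldots,Y_{n-1}^2)^\top$, truncated to $[1/2,3/2]$. Our kernel has a local part and a global part.

The local part depends on a base window of $M$ observations. For $l\ge0$ and $0\le j<k$, cut the indices into consecutive \emph{$(l,j)$-blocks} of length $w_{lj}$, and set
\[
w_{lj}=2^lMd^j,\qquad h_{lj}=w_{lj}\Delta,\qquad i_{lj}=w_{lj}\lfloor i/w_{lj}\rfloor .
\]
Thus $i_{lj}$ is the start of the block that contains $i$. Derivatives of order $j$ are refreshed at these starting points. The coarser copies $l\ge1$ of the scheme serve to remove logarithmic factors.

Prescribing each derivative at its own point is the interpolation problem of Abel and Goncharov (Davis, 1963; Cavaretta, Micchelli \& Sharma, 1980). Its basis polynomials are $G_0=1$ and
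\[
G_j(z;z_0,\ldots,z_{j-1})=\int_{z_0}^{z}\int_{z_1}^{u_1}\cdots\int_{z_{j-1}}^{u_{j-1}}du_j\cdots du_1 ,
\]
and every polynomial $P$ satisfies $P(z)=\sum_jP^{(j)}(z_j)G_j(z;z_0,\ldots,z_{j-1})$. Since $G_j$ is homogeneous of degree $j$, there is a unique symmetric tensor $\Gamma_{lj}(i)\in(\R^d)^{\otimes j}$ with
\[
\langle\Gamma_{lj}(i),\omega^{\otimes j}\rangle
=G_j(\omega\cdot x_i;\ \omega\cdot x_{i_{l0}},\ldots,\omega\cdot x_{i_{l,j-1}})
\qquad(\omega\in\R^d).
\]
For example, $\Gamma_{l1}(i)=x_i-x_{i_{l0}}$ and $\Gamma_{l2}(i)=\{(x_i-x_{i_{l1}})^{\otimes2}-(x_{i_{l0}}-x_{i_{l1}})^{\otimes2}\}/2$. Define
\begin{equation}\label{KL}
K^{L}_M(i,i')=\sum_{(l,j):\,h_{lj}\le1}\lambda_{lj}\,1\{i_{lj}=i'_{lj}\}\,
\langle\Gamma_{lj}(i),\Gamma_{lj}(i')\rangle,\qquad
\lambda_{lj}=\frac{2^{lk}}{Md^j\prod_{q<j}h_{lq}} .
\end{equation}

The global part is a state-domain kernel with frequency cut-off $m\ge1$. With $\mu_\omega=\max(1,|\omega|^2)$, it is
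\begin{equation}\label{KS}
K^S_m(i,i')=\frac{d^{k^2}}{n}\sum_{\omega\in\Z^d:\ 9\mu_\omega<m}
\Bigl(\frac m{\mu_\omega}\Bigr)^k\cos\{\omega\cdot(x_i-x_{i'})\}.
\end{equation}
Note that $K^S_1=0$. Let $\hat\sigma^2_{M,m,i}$ be the ridge forecast with kernel $K_M^L+K_m^S$.

The tuning parameters are handled by dynamic weights. Let $M\le n$ and $m\le n^2$ range over $1,2,4,\ldots$, keeping only those $m$ for which (\ref{KS}) has at most $n$ terms. The \emph{integrated forecast} $\hat\sigma^2_{I,i}$ is the ridge forecast with kernel
\begin{equation}\label{KI}
K^I(i,i')=\sum_{M,m}\hat\sigma^2_{M,m,i}\,\hat\sigma^2_{M,m,i'} .
\end{equation}
Before truncation it is a linear combination of the candidates, whose weights come from a ridge regression of past squared returns on past forecasts.

Finally, for each $i<n$ apply the rule $\hat\sigma^2_{I,i}$ to the most recent data $x_{n-i},\ldots,x_n$ and $Y_{n-i},\ldots,Y_{n-1}$. The \emph{integrated estimator} $\hat\sigma_I^2$ of $\sigma_T^2$ is the average of these $n$ values. Such averaging is a standard way to pass from cumulative to terminal risk (Yang \& Barron, 1999; Han, Jana \& Wu, 2023). The procedure uses $n$, $\Delta$, $d$ and $k$, but neither $\beta$ nor the law of the factors. Only tensors with $d^j\le n$ entries occur, so its cost is polynomial in $n$ and $d$.

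\subsection{Sampling properties}

Let $\alpha(s)=\int_0^s\lfloor u\rfloor\,du$, so that $\alpha(j)=j(j-1)/2$ at the integers. For real $m\ge1$ put
\begin{equation}\label{NL}
N(m)=\#\{\omega\in\Z^d:|\omega|^2\le m\},\qquad
L(m)=\min_{0\le s\le\beta}\bigl\{m^{s-\beta}d^{\alpha(s)}\Delta^s\bigr\}^{1/(s+1)} .
\end{equation}
The minimum is attained at an integer or at $s=\beta$. One may read $N(m)/n$ as the cost of learning the frequencies $|\omega|^2\le m$ from the whole history, and $L(m)$ as the cost of tracking the remaining ones from recent data. The first is nondecreasing and the second nonincreasing. They balance at
\begin{equation}\label{rate}
m_*=\min\{m\ge1:N(m)\ge nL(m)\},\qquad r=L(m_*).
\end{equation}

\begin{theorem}\label{T1}
Assume (A1) and (A2). For all $n$ and $\Delta$ with $n\Delta\ge1$, we have
\begin{itemize}
\item[(a)] adaptive upper bound: for every $d\ge1$, the maximum risk of $\hat\sigma^2_I$ is at most $Cr$;
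\item[(b)] lower bound: for every $d\ge3$, every estimator has maximum risk at least $cr$, even if it may use $\beta$, the law of $Z$ and the whole path of $X$.
\end{itemize}
\end{theorem}

The rate $r$ is explicit in the main regimes.

\begin{theorem}\label{T2}
Let $d\ge3$ and $T\ge1$.
\begin{itemize}
\item[(a)] If $T\le d^A$ for a constant $A>0$, then $cL(1)\le r\le L(1)$. For an integer $\beta$,
\[
L(1)=\min_{j=0,\ldots,\beta}\bigl(d^{(j-1)/2}\Delta\bigr)^{j/(j+1)} .
\]
\item[(b)] Let $\beta>1$ and $\Delta\le1$. If $d\ge\Delta^{-1/2}$, then $L(1)=\Delta^{1/2}$. In all cases $L(1)\le\Delta^{1/2}(d\Delta^{1/2})^{u/(u+2)}$, where $u=\min(1,\beta-1)$.
\item[(c)] Up to constants that may also depend on $d$, $r$ equals $\min\{n^{-2\beta/(2\beta+d)},\ \Delta^{\beta/(\beta+1)}\}$.
\end{itemize}
\end{theorem}

Part (c) has a familiar reading. The first term is the usual rate of regression in $d$ dimensions. The second is the rate of regression on a two-dimensional set, here a Brownian path, with $1/\Delta$ observations; compare Bickel \& Li (2007).

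Part (a) shows what the constants in (c) conceal. Take $d=\Delta^{-\delta}$ with $\delta>0$, and let $T$ be at most a power of $1/\Delta$. Table \ref{tab} gives the minimax risk. Using $j+1$ time scales rather than $j$ pays exactly when $\beta>j$ and $\delta<2/\{j(j+3)\}$.

\begin{table}[htbp]
\begin{center}
\caption{Minimax risk for $d=\Delta^{-\delta}$. Row $j$ applies when $\beta\ge j$.\label{tab}}
\smallskip
\begin{tabular}{cclc}\hline\hline
$j$ & Range of $\delta$ & Quantities tracked & Order of the risk\\ \hline
1 & $\delta\ge1/2$ & level & $\Delta^{1/2}$\\
2 & $1/5\le\delta\le1/2$ & level and gradient & $\Delta^{(2-\delta)/3}$\\
3 & $1/9\le\delta\le1/5$ & derivatives up to order 2 & $\Delta^{(3-3\delta)/4}$\\
4 & $1/14\le\delta\le1/9$ & derivatives up to order 3 & $\Delta^{(4-6\delta)/5}$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Three conclusions follow for this range of $d$ and $T$. First, for $\delta<1/2$ and $\beta>1$ the integrated estimator improves by a power of $\Delta$ on every estimator covered by Proposition \ref{P1} or \ref{P2}. Second, for $\delta\ge1/2$ and $\beta\ge1$ no method improves on exponential smoothing by more than a constant factor. Third, a history of polynomial length gives the same order of risk as the last unit of time.

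\section{Integration for General Diffusions}

The conclusions do not rest on the Euler approximation.

\begin{theorem}\label{T3}
Assume (A1) and (A2), but let $Y_i=\Delta^{-1/2}\int_{t_i}^{t_{i+1}}\sigma(X_t)\,dB_t$, where $B$ is a Brownian motion independent of $X$. If $d\ge3$ and $\Delta\le1$, then every estimator has maximum risk at least $cr$, and $\hat\sigma_I^2$ has maximum risk at most $C(r+\Delta^{\min(\beta,1)})$. In particular, the minimax risk is of order $L(1)$ when $T\le d^A$.
\end{theorem}

For the upper bound $L(1)$ we can also drop periodicity, stationarity and the independence of returns and factors. The price is that smoothness is measured by a Fourier moment, as in Barron (1993).

\begin{theorem}\label{T4}
Assume (A1) and (A3). Let $1/2\le v\le3/2$ and $v(x)=\int e^{\ii\omega\cdot x}\,\nu(d\omega)$, where $\nu$ is a complex measure on $\R^d$ with $\int\max(1,|\omega|)^\beta\,|\nu|(d\omega)\le\Lambda$. Then, with the biases $b_i$ of (A3),
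\[
\frac1n\sum_{i=0}^{n-1}E\{\hat\sigma^2_{I,i}-v(x_i)\}^2\le C\Bigl\{L(1)+\frac1n\sum_{i=0}^{n-1}Eb_i^2\Bigr\}.
\]
If $\Delta\le1$ and the $Y_i$ are the normalized increments of $dS_t=a_t\,dt+\sigma(X_t)\,dB_t$ with $|a_t|\le\Lambda$, then the right side is at most $CL(1)$.
\end{theorem}

In the last statement $B$ may drive the factors, and $S$ may be one of them. Condition (A1) holds for any It\^o process whose spot covariance matrix is bounded in operator norm and whose drift has bounded $2k$th moments in every direction. We claim no matching lower bound for the class in Theorem \ref{T4}.

\section{Conclusions}

We have found the best order of accuracy with which time and state can be combined in a many-factor model, and an adaptive estimator that attains it. The estimator assigns a separate time scale to each order of derivative in the state. For spans polynomial in $d$, each derivative beyond the first improves the exponent of the rate, at the cost of dividing the sampling frequency by $\sqrt d$. The two-sided theorem concerns periodic functions of at least three factors with stationary increments, and it determines rates rather than exact constants. Microstructure noise, jumps and finite-sample performance are not studied here.

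\section{Appendix}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The results use the following conditions.

\begin{description}
\item[(A1)] For all $\omega\in\R^d$ and $0\le t-s\le1$, $\ \{E|\omega\cdot(X_t-X_s)|^{2k}\}^{1/(2k)}\le\Lambda|\omega|(t-s)^{1/2}$.

\item[(A2)] Model (\ref{model}) holds with $X_t=X_0+W_t+Z_t$. The vector $X_0$ is uniform on $[0,2\pi)^d$, $W$ is a standard Brownian motion in $\R^d$, and $Z$ is continuous with stationary increments and $Z_0=0$. The objects $X_0$, $W$, $Z$ and $(\varepsilon_i)$ are independent.

\item[(A3)] There is a filtration $(\cF_i)$ such that $x_i$ is $\cF_i$-measurable, $Y_i$ is $\cF_{i+1}$-measurable, $E(Y_i^2\mid\cF_i)=v(x_i)+b_i$ and $\Var(Y_i^2\mid\cF_i)\le\Lambda$.
\end{description}

We take $\Lambda\ge5$, so that (A2) implies (A3) with $b_i=0$. Under (A2), the position of $X$ modulo $2\pi$, the increments of $X$ and the errors are jointly stationary. Averaging over $X_0$ and using (A1), we get, for $v\in\cV_\beta$,
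\begin{equation}\label{holder}
E\{v(X_t)-v(X_s)\}^2=\sum_\omega|v_\omega|^2E|e^{\ii\omega\cdot(X_t-X_s)}-1|^2\le C|t-s|^{\min(\beta,1)} .
\end{equation}
We also use two standard matrix facts. If $K=\mathsf F\mathsf F^*$ and $K'$ are nonnegative definite, then
\begin{gather}
z^*(I+K)^{-1}z=\min_\theta\bigl(|z-\mathsf F\theta|^2+|\theta|^2\bigr),\label{var}\\
\log\det(I+K+K')\le\log\det(I+K)+\min\bigl[\log\det(I+K'),\ \tr\{(I+K)^{-1}K'\}\bigr].\label{sub}
\end{gather}
All our lower bounds rest on the following form of the two-point method.

\begin{lemma}\label{L1}
Let $\theta$ be a random element of a vector space, $Y$ the data and $\psi(\theta)$ a real target. Let $u$ be a fixed vector and $\cE$ a set with $P(\theta\in\cE)\ge0.9$. Suppose that the laws of $(\theta,Y)$ and $(\theta-u,Y)$ are within $0.1$ in total variation, and that $|\psi(\vartheta+u)-\psi(\vartheta)|\ge2\varrho$ whenever $\vartheta$ and $\vartheta+u$ lie in $\cE$. Then every estimator satisfies $P\{\theta\in\cE,\ |\hat\psi(Y)-\psi(\theta)|\ge\varrho\}\ge0.35$.
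\end{lemma}

\noindent{\bf Proof}. The set $\mathcal B=\{(\vartheta,y):\vartheta\in\cE,\ |\hat\psi(y)-\psi(\vartheta)|<\varrho\}$ is disjoint from its translate by $(-u,0)$. Under the law of $(\theta,Y)$, the translate has probability at least $P(\mathcal B)-0.1$. Hence $P(\mathcal B)\le0.55$.

\medskip
\noindent{\bf Proof of Proposition \ref{P1}}. The weights of $\hat\sigma^2_{ES}$ have sum of squares at most $C\Delta^{1/2}$, and their mean lag in time units is at most $\Delta^{1/2}$. With (\ref{holder}) and Jensen's inequality, this gives the upper bound.

For the lower bound take $v(x)=1+\frac12\sin x^{(1)}$. Apply Lemma \ref{L1} with $\theta$ the path of the first factor on $[0,T]$ and
\[
u(t)=\epsilon\Delta^{1/4}\{1-(T-t)\Delta^{-1/2}\}_+,\qquad \cE=\{|\cos\theta(T)|\ge0.1\}.
\]
Here $P(\theta\in\cE)>0.9$. By the Cameron--Martin formula, the Kullback--Leibler divergence between the two laws is at most $\frac12\int u'(t)^2dt+C\sum_{i<n}u(t_i)^2\le C\epsilon^2$. For a small constant $\epsilon\le0.1$, Pinsker's inequality gives the total variation condition. The separation condition holds with $2\varrho=0.05\,\epsilon\Delta^{1/4}$. This completes the proof.

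\medskip
Let $\Phi$ be a smooth periodic map from $\R^d$ to the unit sphere of a Euclidean space. We call it \emph{$m$-regular}, with constant $C_0$, if for every integer $q\ge1$ there is a random periodic function $g_q$ with
\begin{equation}\label{reg}
\langle\Phi(x),\Phi(y)\rangle^q=E\,g_q(x)\overline{g_q(y)},\qquad |g_q|\equiv1,\qquad \|g_q\|_k^2\le(C_0q^2m)^k .
\end{equation}

\begin{lemma}\label{L2}
Assume (A2). Let $\Phi$ be $m$-regular with $m\ge1$, let $0<\gamma\le m^{-\beta}$, and let $\mathcal I\subset\{0,\ldots,n-1\}$. Put
\[
\Sigma=I+\gamma\sum_{i\in\mathcal I}\Phi(x_i)\Phi(x_i)^\top,\qquad Q=\gamma\,\Phi(x_n)^\top\Sigma^{-1}\Phi(x_n).
\]
Every estimator based on the path of $X$ and on $(Y_i)_{i\in\mathcal I}$ has maximum risk at least $cEQ$, where $c$ depends only on $\beta$ and $C_0$.
\end{lemma}

\noindent{\bf Proof}. Let $\theta$ be standard normal and independent of $X$. Put $f_\theta=\kappa\gamma^{1/2}\theta^\top\Phi$ and $v_\theta=1+\frac12\sin f_\theta$, with $0<\kappa\le1$. Then
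\[
E\sin f_\theta(x)\sin f_\theta(y)=e^{-\kappa^2\gamma}\sinh\{\kappa^2\gamma\langle\Phi(x),\Phi(y)\rangle\}.
\]
The squared Fourier coefficients of $g_q$ sum to one, so Jensen's inequality gives $\|g_q\|_\beta^2\le(C_0q^2m)^\beta$. Expanding the hyperbolic sine, we obtain
\[
E\|v_\theta\|_\beta^2\le\sum_{q\ge1}\frac{(\kappa^2\gamma)^q}{q!}(C_0q^2m)^\beta\le C\kappa^2 .
\]
Now condition on $X$. For a small constant $\kappa$, Markov's inequality shows that
$\cE=\{\theta:v_\theta\in\cV_\beta,\ |f_\theta(x_n)|\le1/2\}$ has probability at least $0.9$.

Take $u=\epsilon(\gamma/Q)^{1/2}\Sigma^{-1}\Phi(x_n)$, so that $u^\top\Sigma u=\epsilon^2$. The divergence between two centred normal laws with variances in $[1/2,3/2]$ is at most $C$ times the squared difference of the variances. Hence the divergence between the two laws in Lemma \ref{L1} is at most
\[
\tfrac12|u|^2+C\gamma\sum_{i\in\mathcal I}\{u^\top\Phi(x_i)\}^2\le C\epsilon^2 .
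\]
The shift changes $f_\theta(x_n)$ by $\kappa\epsilon Q^{1/2}$. For a small constant $\epsilon$, Lemma \ref{L1} therefore applies with $\varrho=\kappa\epsilon Q^{1/2}/8$. The maximum risk is at least $E[1\{v_\theta\in\cV_\beta\}\{\hat\sigma^2-v_\theta(x_n)\}^2]\ge0.35E\varrho^2$.

\medskip
\noindent{\bf Proof of Proposition \ref{P2}}. If $d$ is bounded, so is $n$, and Lemma \ref{L2} with $\Phi\equiv1$ and $\gamma=m=1$ gives the result. For large $d$, let $J=\lceil A\rceil+1$ and choose disjoint sets $I_0,\ldots,I_{J-1}$ of $b=\lfloor d/J\rfloor$ coordinates each. Put
\[
\phi_j(x)=b^{-1/2}(\cos x^{(a)},\sin x^{(a)})_{a\in I_j},\qquad\Phi=\phi_{J-1}\otimes\cdots\otimes\phi_0 .
\]
This map is $1$-regular, since $g_q$ can be taken to be a plane wave whose frequency has length at most $qJ$. With $\gamma=1$, $Q$ is at least the squared distance from $\Phi(X_T)$ to the span of the $\Phi(x_i)$ with $t_i\le T-1$. This span has dimension at most $n$. Given $Z$ and the path up to time $T-1$, the coordinates of $X_T$ are independent normal variables with unit variance. The conditional mean of $\Phi(X_T)\Phi(X_T)^\top$ is therefore at least $(c/b)^JI$. Thus $EQ\ge(c/b)^J\{(2b)^J-n\}$, which is bounded below for large $d$.

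\medskip
\noindent{\bf Properties of the rate}. For $y>0$ define
\[
\Pi_\beta(y)=\min_{0\le s\le\beta}y^sd^{\alpha(s)}=\exp\int_0^\beta\min\{0,\log(yd^{\lfloor u\rfloor})\}\,du,
\qquad y_0=d^{1-\lceil\beta\rceil}.
\]
In particular, $\Pi_k(y)=\prod_{j<k}\min(1,yd^j)$. The function $\Pi_\beta$ is nondecreasing. The function $y^{-\beta}\Pi_\beta(y)$ is nonincreasing, and it is constant for $y\le y_0$. For $y\ge y_0$ we have $\Pi_\beta(y)=\Pi_k(y)\ge d^{-k^2}$. Rearranging (\ref{NL}) shows that
\begin{equation}\label{fix}
x=L(m)\quad\text{if and only if}\quad m^{-\beta}\Pi_\beta(m\Delta/x)=x .
\end{equation}
This also shows that the minimum in (\ref{NL}) is attained at an integer or at $\beta$, and that
\begin{equation}\label{flat}
x=L(m)\quad\text{implies}\quad x=L\{\max(m,\,y_0x/\Delta)\}.
\end{equation}

For $m\ge1$ we have
\begin{equation}\label{growth}
N(9m)\ge(d+1)N(m),\qquad\text{and}\qquad N(256m)\ge512N(m)\ \text{ if }d\ge3 .
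\end{equation}
For the first inequality, add to $2\omega$ either zero or one of the $d$ standard basis vectors. For the second, add to $8\omega$ a vector of $\{-3,\ldots,4\}^3\times\{0\}^{d-3}$.

Since $L$ is continuous,
\begin{equation}\label{count}
N(m)\le nr\quad(1\le m<m_*),\qquad N(m_*)\ge nr .
\end{equation}
From $\Delta\ge1/n$ we get $m^{-\beta}n^{-\beta/(\beta+1)}\le L(m)\le1$. Together with (\ref{count}) and $N(m)\ge m^{1/2}$, this gives $nr\ge m_*^{1/2}$, and then $nr\ge(nr)^{-2\beta}n^{1/(\beta+1)}$. Therefore
\begin{equation}\label{poly}
r\le1,\qquad m_*\le n^2,\qquad nr\ge n^{1/\{(\beta+1)(2\beta+1)\}} .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{T1}(a)}. Write $\bv=\{v(x_i)\}_{i<n}$ and $\chi_\omega=(e^{\ii\omega\cdot x_i})_{i<n}$. We need two lemmas. The first is a martingale version of known regret bounds for ridge forecasts (Vovk, 2001; Zhdanov \& Kalnishkan, 2013).

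\begin{lemma}\label{L3}
Assume (A3) and $1/2\le v\le3/2$. If $K(i,i')$ is $\cF_{\max(i,i')}$-measurable, then the ridge forecasts $\hat\sigma_i^2$ with kernel $K$ satisfy
\[
\sum_{i<n}E\{\hat\sigma_i^2-v(x_i)\}^2\le C\,E\Bigl\{\bv^\top(I+K)^{-1}\bv+\log\det(I+K)+\sum_{i<n}b_i^2\Bigr\}.
\]
\end{lemma}

\noindent{\bf Proof}. Let $q_i=K(i,i)-K_{i,<i}(I+K_{<i,<i})^{-1}K_{<i,i}\ge0$. The Cholesky factorization of $I+K$ gives $\det(I+K)=\prod_i(1+q_i)$ and, in the notation (\ref{ridge}),
\begin{equation}\label{chol}
\sum_i\frac{(z_i-\check z_i)^2}{1+q_i}=z^\top(I+K)^{-1}z\le|z|^2 .
\end{equation}
Write $y_i=Y_i^2=\bv_i+b_i+\zeta_i$. The $\zeta_i$ are martingale differences, and $q_i$ and $\check\zeta_i$ are $\cF_i$-measurable. Taking expectations in (\ref{chol}) with $z=\zeta$, we get
\[
\sum_iE\frac{\check\zeta_i^2}{1+q_i}\le\sum_iE\frac{\zeta_i^2q_i}{1+q_i}\le\Lambda\,E\log\det(I+K).
\]
Because of the truncation,
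\[
(\hat\sigma_i^2-\bv_i)^2\le\min\{(\bv_i-\check y_i)^2,1\}\le\frac{(\bv_i-\check y_i)^2+q_i}{1+q_i}.
\]
Substitute $\bv_i-\check y_i=(\bv_i-\check\bv_i)+(b_i-\check b_i)-b_i-\check\zeta_i$, and apply (\ref{chol}) to $\bv$ and to $b$. The lemma follows.

\begin{lemma}\label{L4}
Assume (A1) and $n\Delta\ge1$. For every integer $M\ge1$ and every $\omega\in\R^d$,
\[
E\log\det(I+K_M^L)\le Cn/M,\qquad
E\,\chi_\omega^*(I+K_M^L)^{-1}\chi_\omega\le Cn\,\Pi_k(\mu_\omega M\Delta).
\]
\end{lemma}

\noindent{\bf Proof}. If $h_{lj}\le1$, then $w_{lj}\le n$, so there are at most $2n/w_{lj}$ blocks of type $(l,j)$.

The integral that defines $G_j$ is at most $\prod_{q<j}R_q$ in absolute value, where $R_q$ is the diameter of $\{z,z_0,\ldots,z_q\}$. The indices $i,i_{l0},\ldots,i_{lq}$ lie in a single $(l,q)$-block. By (A1), the corresponding $R_q$ has $L^{2k}$ norm at most $C|\omega|h_{lq}^{1/2}$. H\"older's inequality gives
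\[
E\langle\Gamma_{lj}(i),\omega^{\otimes j}\rangle^2\le C|\omega|^{2j}\prod_{q<j}h_{lq}.
\]
Average this over $\omega\sim N(0,I_d)$. For a symmetric tensor $\Gamma$, the component of $\langle\Gamma,\omega^{\otimes j}\rangle$ in the $j$th Wiener chaos has second moment $j!\,|\Gamma|^2$. Hence $E|\Gamma_{lj}(i)|^2\le Cd^j\prod_{q<j}h_{lq}$.

One $(l,j)$-block thus contributes to (\ref{KL}) a matrix of rank at most $d^j$ and expected trace at most $C2^{l(k+1)}d^j$. By (\ref{sub}) and Jensen's inequality,
\[
E\log\det(I+K^L_M)\le\sum_{l\ge0}\sum_{j<k}\frac{2n}{2^lMd^j}\,d^j\log(1+C2^{l(k+1)})\le Cn/M .
\]

For the second bound, write $\mu=\mu_\omega$, $z(i)=\omega\cdot x_i$, $f(z)=e^{\ii z}$ and $J_l=\#\{j<k:\mu h_{lj}\le1\}$. Let $P_{l,i}$ be the polynomial of degree less than $J_l$ whose $j$th derivative agrees with that of $f$ at $z(i_{lj})$ for each $j<J_l$. It is zero when $J_l=0$. Since the blocks are nested, $P^{(j)}_{l,i}$ depends on $i$ only through $i_{lj}$.

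The derivative of order $J_l$ of $f-P_{l,i}$ has modulus one. Integrate it repeatedly from the nodes, and bound the iterated integral by a product of diameters as above. For every $i'$ in the $(l,j)$-block of $i$, this gives
\begin{equation}\label{rem}
E\bigl|(f-P_{l,i})^{(j)}\{z(i')\}\bigr|^2\le C\prod_{j\le q<k}\min(1,\mu h_{lq}).
\end{equation}
The bound also holds for $j\ge J_l$, where the left side equals one.

We have $P_{0,i}=\sum_{l\ge0}(P_{l,i}-P_{l+1,i})$, a finite sum. Expand the $l$th term in the Goncharov basis with nodes $z(i_{l0}),z(i_{l1}),\ldots$. Then
\[
P_{0,i}\{z(i)\}=\sum_l\sum_{j<J_l}c_{lj}(i)\langle\Gamma_{lj}(i),\omega^{\otimes j}\rangle,\qquad
c_{lj}(i)=(f-P_{l+1,i})^{(j)}\{z(i_{lj})\}.
\]
The coefficient $c_{lj}(i)$ is constant on each $(l,j)$-block, and $j<J_l$ implies $h_{lj}\le1$. The right side is therefore of the form $\mathsf F\theta$ in (\ref{var}), where $\theta$ has the component $\lambda_{lj}^{-1/2}c_{lj}\,\omega^{\otimes j}$ for each block.

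For $j<J_l$ we have $|\omega|^{2j}\prod_{q<j}h_{lq}\le\prod_{q<j}\min(1,\mu h_{lq})$. Using (\ref{rem}) with $l+1$ in place of $l$, we obtain
\[
E|\theta|^2\le C\sum_l\sum_{j<J_l}\frac{n}{2^lMd^j}\cdot\frac{Md^j}{2^{lk}}\,\Pi_k(2^{l+1}\mu M\Delta)\le Cn\,\Pi_k(\mu M\Delta),
\]
because $\Pi_k(2^{l+1}y)\le2^{(l+1)k}\Pi_k(y)$. By (\ref{rem}) with $l=j=0$, the same bound holds for $E|\chi_\omega-\mathsf F\theta|^2$. Now (\ref{var}) proves the lemma.

\medskip
We return to the theorem. The kernel $K=K_M^L+K_m^S$ depends only on the increments of $X$. Averaging over $X_0$ shows that
\begin{equation}\label{pars}
E\,\bv^*(I+K)^{-1}\bv=\sum_{\omega\in\Z^d}|v_\omega|^2\,E\,\chi_\omega^*(I+K)^{-1}\chi_\omega ,
\end{equation}
and this holds for every square-integrable periodic function $v$. Choose the candidate $M$ with $1/(2r)<M\le1/r$. We claim that some candidate $m$ gives
\begin{equation}\label{two}
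E\log\det(I+K)\le Cnr,\qquad E\,\chi_\omega^*(I+K)^{-1}\chi_\omega\le Cnr\mu_\omega^\beta\quad(\omega\in\Z^d).
\end{equation}
By Lemma \ref{L4}, the second expectation is always at most $Cn\Pi_\beta(\mu_\omega\Delta/r)$.

Suppose first that $m_*\Delta/r\le y_0$. Then (\ref{fix}) and the properties of $y^{-\beta}\Pi_\beta(y)$ give $\Pi_\beta(\mu\Delta/r)\le r\mu^\beta$ for all $\mu\ge1$. Thus (\ref{two}) holds with $m=1$.

Suppose next that $m_*\Delta/r>y_0$. Then (\ref{fix}) gives $m_*^{-\beta}\le d^{k^2}r$. Take the power of two with $m_*/2<m\le m_*$, which is a candidate by (\ref{count}) and (\ref{poly}). If $9\mu_\omega\ge m$, then $\mu_\omega\ge m_*/18$, and so $\Pi_\beta(\mu_\omega\Delta/r)\le18^\beta r\mu_\omega^\beta$. If $9\mu_\omega<m$, then $K\succeq n^{-1}d^{k^2}(m/\mu_\omega)^k\chi_\omega\chi_\omega^*$, and so
\[
\chi_\omega^*(I+K)^{-1}\chi_\omega\le nd^{-k^2}(\mu_\omega/m)^\beta\le2^\beta nr\mu_\omega^\beta .
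\]
By (\ref{growth}) and (\ref{count}), at most $(d+1)^{-l}nr$ frequencies satisfy $9^l\mu_\omega<m$. Hence (\ref{sub}) gives
\[
\log\det(I+K_m^S)\le nr\sum_{l\ge1}(d+1)^{-l}\log\{1+d^{k^2}9^{(l+1)k}\}\le Cnr .
\]
With Lemma \ref{L4} and (\ref{sub}), this proves (\ref{two}).

Since $\sum_\omega|v_\omega|^2\mu_\omega^\beta\le13/4$, Lemma \ref{L3}, (\ref{pars}) and (\ref{two}) show that this candidate has cumulative risk at most $Cnr$. For the kernel (\ref{KI}), relations (\ref{var}) and (\ref{sub}) give
\begin{equation}\label{agg}
\bv^\top(I+K^I)^{-1}\bv\le1+\sum_{i<n}\{\hat\sigma^2_{M,m,i}-v(x_i)\}^2,\qquad\log\det(I+K^I)\le C\log^3(n+1).
\end{equation}
By Lemma \ref{L3} and (\ref{poly}), $\sum_{i<n}E\{\hat\sigma^2_{I,i}-v(x_i)\}^2\le Cnr$. By stationarity and convexity, the risk of $\hat\sigma_I^2$ is at most $1/n$ times this sum. This proves part (a).

\medskip
\noindent{\bf Proof of Theorem \ref{T1}(b)}. We construct a map $\Phi$ for Lemma \ref{L2}. It is a tensor product. Its first factor makes distant stretches of the path nearly orthogonal, and each further factor accounts for one time scale.

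Fix $m\ge1$ and an integer $M\ge1$ such that $h=M\Delta$ satisfies $mh\ge d^{1-k}$. Let
\[
J=\#\{j\ge0:mhd^j<1\}\le k-1,\qquad\text{so that}\qquad\Pi_k(mh)=\prod_{j<J}mhd^j .
\]
Constants $C_*\ge1$, $d_0\ge k$ and $0<\eta\le1/(9C_*)$, depending only on $k$, will be chosen in Lemma \ref{L7}. If $d<d_0$, we use $J=0$ in the construction instead. Put $m_1=C_*m$ and $p=\lfloor2m_1^{1/2}\rfloor+1$, so that $4m_1<p^2\le9m_1$.

Fix a smooth function $\rho_0$ with $\rho_0(u+2\pi)=\rho_0(u)+2\pi$, whose derivative vanishes on $[-1,1]$ and is positive on the rest of $[-\pi,\pi]$. Let $\rho(x)=\rho_0(px)/p$, applied to each coordinate. The flat steps of $\rho$ will leave randomness in $X_t$ after $\rho(X_t)$ has been revealed. When $J\ge1$, choose disjoint sets $I_0,\ldots,I_{J-1}$ of $b=\lfloor d/k\rfloor$ coordinates each, and let $\ell=2b\ge d/k$. Define the unit vectors
\begin{gather*}
\Psi(x)=N(m_1)^{-1/2}\bigl(\cos\{\omega\cdot\rho(x)\},\ \sin\{\omega\cdot\rho(x)\}\bigr)_{\omega\in\Z^d,\,|\omega|^2\le m_1},\\
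\phi_j(x)=b^{-1/2}\bigl(\cos px^{(a)},\ \sin px^{(a)}\bigr)_{a\in I_j}\in\R^\ell,\qquad
\Phi=\Psi\otimes\phi_{J-1}\otimes\cdots\otimes\phi_0 .
\end{gather*}
Finally, put
\[
\gamma=\frac1{M\,\Pi_k(mh)},\qquad F(i)=E\log\det\Bigl\{I+\gamma\sum_{i'<i}\Phi(x_{i'})\Phi(x_{i'})^\top\Bigr\}.
\]
Lemmas \ref{L5}--\ref{L7} show that $F(DM)$ is of order $D$. Their constants do not depend on $m$ or $M$.

\begin{lemma}\label{L5}
The map $\Phi$ is $m$-regular, with a constant depending only on $k$. Moreover, $F(DM)\le C_1D$ for every integer $D$ with $Dh\ge1$.
\end{lemma}

\noindent{\bf Proof}. The identity in (\ref{reg}) holds for $g_1(x)=\exp\{\ii\omega\cdot\rho(x)+\ii p\,\omega'\cdot x\}$. Here $\omega$ is uniform on the lattice ball, and $\omega'$ has one entry $\pm1$, with independent uniform sign and position, in each $I_j$. For $g_q$, replace $(\omega,\omega')$ by a sum of $q$ independent copies.

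The function $g_q$ is a product of functions of single coordinates, each of modulus one. Let $y_a=|\omega_a|+p|\omega'_a|$, so that $\sum_ay_a^2\le C(qp)^2$. Since $|\rho^{(l)}|\le Cp^{l-1}$, the $l$th derivative of the $a$th factor is at most $Cy_a(qp)^{l-1}$ for $1\le l\le k$. Group the partial derivatives of order $k$ by the number $s$ of distinct coordinates they involve. This gives
\[
\|g_q\|_k^2\le C\sum_{s=1}^k\Bigl(\sum_ay_a^2\Bigr)^s(qp)^{2(k-s)}\le C(qp)^{2k},
\]
which proves regularity.

Next apply (\ref{sub}) with sample size $DM$, $K=K_M^L$ and $K'=\gamma\{\langle\Phi(x_i),\Phi(x_{i'})\rangle\}_{i,i'}$. We have $F(DM)=E\log\det(I+K')$. Use (\ref{pars}) for $g_1$, Lemma \ref{L4}, and the inequality $\Pi_k(\mu h)\le\Pi_k(mh)\max(1,\mu/m)^k$. The result is
\[
F(DM)\le CD+C\gamma DM\,\Pi_k(mh)\bigl(1+m^{-k}E\|g_1\|_k^2\bigr)\le C_1D .
\]

\begin{lemma}\label{L6}
Let $d\ge3$, $1\le D\le N(m)$ and $\cT=\{1+h,\ldots,1+Dh\}$. Then
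\[
U=\frac1D\sum_{s,t\in\cT}\langle\Psi(X_s),\Psi(X_t)\rangle^2\qquad\text{satisfies}\qquad EU\le3+\frac{2052}{m_1h}.
\]
\end{lemma}

\noindent{\bf Proof}. All integrals here are with respect to the uniform law on the torus. The function $\varphi(z)=\int\langle\Psi(x),\Psi(x+z)\rangle^2dx$ is the autocorrelation of the matrix-valued function $\Psi\Psi^\top$. Its Fourier coefficients $\varphi_\omega$ are therefore nonnegative, and they sum to $\varphi(0)=1$. Since $\varphi\ge0$,
\[
\varphi_\omega\le\varphi_0=\frac1{N(m_1)^2}\sum_{|\omega'|^2,|\omega''|^2\le m_1}\Bigl|\int e^{\ii(\omega'-\omega'')\cdot\rho(x)}dx\Bigr|^2=\frac1{N(m_1)} .
\]
For the last equality, note that $\rho(x)-x$ has period $2\pi/p$ in each coordinate. The integral thus vanishes unless $\omega'-\omega''\in p\Z^d$, which forces $\omega'=\omega''$ because $p>2m_1^{1/2}$.

By (\ref{growth}), the shell $256^{-l-1}m_1<|\omega|^2\le256^{-l}m_1$ contains at most $512^{-l}N(m_1)$ lattice points. Hence
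\[
\sum_{\omega\ne0}\frac{\varphi_\omega}{|\omega|^2}\le\frac1{m_1}+\sum_{l\ge0}\frac{256^{l+1}}{512^l\,m_1}=\frac{513}{m_1}.
\]
By (A2), $E\langle\Psi(X_s),\Psi(X_t)\rangle^2=E\varphi(X_t-X_s)\le\sum_\omega\varphi_\omega e^{-|\omega|^2|t-s|/2}$. Summing over the lags, we get $EU\le1+2D\varphi_0+4h^{-1}\sum_{\omega\ne0}\varphi_\omega|\omega|^{-2}$, and the lemma follows.

\begin{lemma}\label{L7}
Let $d\ge3$. The constants $C_*$, $d_0$ and $\eta$ can be chosen so that $F(DM)\ge c_1D$ for all integers $1\le D\le N(m)$.
\end{lemma}

\noindent{\bf Proof}. \emph{Step 1: thinning.} Split $0,\ldots,DM-1$ into its $M$ residue classes modulo $M$. Concavity of $\log\det$ and stationarity give
\begin{equation}\label{thin}
F(DM)\ge E\log\det(I+M\gamma\,\mathsf G),
\end{equation}
where $\mathsf G$ is the Gram matrix of the vectors $\Phi(X_t)$, $t\in\cT$, and $M\gamma=1/\Pi_k(mh)\ge1$.

If $J=0$, then $mh\ge d_0^{-k}$, so $1\le EU\le C$. Also $\tr\mathsf G=D$ and $\tr\mathsf G^2=DU$. For $y\ge0$ and $0<\epsilon\le1$ we have $\log(1+y)\ge\epsilon y-\epsilon^2y^2/2$. Taking $\epsilon=1/EU$ gives $F(DM)\ge D/(2EU)$, as required. From now on $J\ge1$, so that $d\ge d_0$.

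\emph{Step 2: the matrices to be controlled.} Fix $t\in\cT$. Let $\tau_j=\eta hd^j$ for $0\le j<J$, and let $\tau_{-1}=\tau_0$. Then $p^2\tau_j\le9C_*\eta\le1$. Let $\mathsf P_\tau$ be the orthogonal projection on the span of the $\Phi(X_s)$ with $s\in\cT$ and $s\le t-\tau$. For $0\le j\le J$ and $u\in(\R^\ell)^{\otimes j}$ define
\[
\mathsf A_ju=\Psi(X_t)\otimes\phi_{J-1}(X_t)\otimes\cdots\otimes\phi_j(X_t)\otimes u,\qquad
\mathsf S_j=\mathsf A_j^\top(I-\mathsf P_{\tau_{j-1}})\mathsf A_j .
\]
Thus $\mathsf A_Ju=\Psi(X_t)\otimes u$, and $\mathsf S_j$ is a square matrix of order $\ell^j$. Since $\tau_0<h$, the number $\mathsf S_0$ is the squared distance from $\Phi(X_t)$ to the span of all its predecessors in $\cT$.

Set $s_J=1/2$ and $s_j=s_{j+1}c_0p^2\tau_j/4$, where $c_0$ is the absolute constant found in Step 4. Let $\nu_j$ be the number of eigenvalues of $\mathsf S_j$ below $s_j$. We show, going down from $j=J$, that $\nu_j/\ell^j$ is small on average.

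\emph{Step 3: the top level.} Let $\mathsf P$ project on the span of all $D$ vectors $\Phi(X_s)$, $s\in\cT$. As $\mathsf A_J$ is an isometry, $\nu_J\le2\tr(\mathsf P\mathsf A_J\mathsf A_J^\top)$. Moreover, $\mathsf A_J\mathsf A_J^\top=\Psi(X_t)\Psi(X_t)^\top\otimes I$. The Cauchy--Schwarz inequality for the Frobenius norm gives
\[
\sum_{t\in\cT}\nu_J\le2D^{1/2}(\ell^JDU)^{1/2}.
\]
Now $mhd^J\ge1$ and $\ell\ge d/k$. By Lemma \ref{L6},
\begin{equation}\label{top}
\frac1D\sum_{t\in\cT}\frac{E\nu_J}{\ell^J}\le2\Bigl(\frac{EU}{\ell^J}\Bigr)^{1/2}\le2\Bigl(\frac{3k}d+\frac{2052\,k^k}{C_*}\Bigr)^{1/2}.
\end{equation}

\emph{Step 4: fresh randomness at level $j$.} Let $0\le j<J$ and $\varsigma^2=p^2\tau_j\le1$. Let $\cG$ be generated by $Z$, the path of $X$ up to time $t-\tau_j$, the vector $\rho(X_t)$, and the coordinates of $X_t$ outside $I_j$. Then $\mathsf S_{j+1}$ is $\cG$-measurable. Write
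\[
\phi_j(X_t)=\bar\phi+\xi,\qquad\bar\phi=E\{\phi_j(X_t)\mid\cG\},\qquad\xi=b^{-1/2}(\xi_a)_{a\in I_j},\quad\xi_a\in\R^2 .
\]
We claim that, with absolute constants $c_0$ and $C_2$,
\begin{equation}\label{fresh}
E(\xi\xi^\top\mid\cG)\preceq(\varsigma^2/b)\,I,\qquad P(|\xi|^2<c_0\varsigma^2/2)\le C_2/b .
\end{equation}

Given $Z$ and the path up to time $t-\tau_j$, the coordinates $X_t^{(a)}$ are independent $N(y_a,\tau_j)$ variables, where $y=X_0+W_{t-\tau_j}+Z_t$. Given $\cG$, those in $I_j$ remain independent. Each is either fixed, or has this normal law restricted to a flat step of $\rho$. Restriction to an interval does not increase the variance of a normal law (Brascamp \& Lieb, 1976), and the map $x\mapsto(\cos px,\sin px)$ is $p$-Lipschitz. This proves the first claim.

Given $Z$ alone, the $\xi_a$ are independent and each $py_a$ is uniform modulo $2\pi$. With probability $1/(2\pi)$, $py_a$ is within $1/2$ of a multiple of $2\pi$. In that case the interval $py_a\pm\varsigma/2$ lies in one flat step of $\rho_0$. On this interval $pX_t^{(a)}$ has density at least $1/(3\varsigma)$ given $y_a$, and the centring vector in $\xi_a$ is constant. Hence $E(|\xi_a|^2\mid Z)\ge c_0\varsigma^2$. The Lipschitz bound also gives $E(|\xi_a|^4\mid Z)\le48\varsigma^4$. Chebyshev's inequality proves the second claim.

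\emph{Step 5: from $j+1$ to $j$.} Take the span of the eigenvectors of $\mathsf S_{j+1}$ with eigenvalue at least $s_{j+1}$, and intersect it with the orthogonal complement of $\bar\phi\otimes(\R^\ell)^{\otimes j}$. Let $\mathsf R$ be the projection on this intersection. It is $\cG$-measurable, $\mathsf S_{j+1}\succeq s_{j+1}\mathsf R$, and $I-\mathsf R$ has rank at most $\nu_{j+1}+\ell^j$. Since $\mathsf A_j=\mathsf A_{j+1}\{\phi_j(X_t)\otimes I\}$ and $\mathsf R(\bar\phi\otimes I)=0$,
\begin{equation}\label{descent}
\mathsf A_j^\top(I-\mathsf P_{\tau_j})\mathsf A_j\succeq s_{j+1}\bigl(|\xi|^2I-\mathsf H\bigr),\qquad
\mathsf H=(\xi\otimes I)^\top(I-\mathsf R)(\xi\otimes I)\succeq0 .
\end{equation}
By (\ref{fresh}), $E(\tr\mathsf H\mid\cG)\le(\varsigma^2/b)(\nu_{j+1}+\ell^j)$.

On the event $|\xi|^2\ge c_0\varsigma^2/2$, the left side of (\ref{descent}) has at most $4\tr\mathsf H/(c_0\varsigma^2)$ eigenvalues below $s_j$. It differs from $\mathsf S_j$ by a matrix of rank at most $\tau_j/h=\eta d^j$, since this bounds the number of points of $\cT$ in $(t-\tau_j,t)$. Therefore
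\[
E\nu_j\le\frac4{c_0b}(E\nu_{j+1}+\ell^j)+\frac{C_2\ell^j}b+\eta d^j .
\]
As $\ell=2b\ge d/k$, it follows that
\begin{equation}\label{rec}
\frac{E\nu_j}{\ell^j}\le C_3\Bigl(\frac{E\nu_{j+1}}{\ell^{j+1}}+\frac1d+\eta\Bigr),
\end{equation}
where $C_3$ depends on $k$ but not on $C_*$, $d_0$ or $\eta$.

\emph{Step 6: conclusion.} Start from (\ref{top}) and apply (\ref{rec}) at most $k$ times. Choose $C_*$ and $d_0$ large, and then $\eta$ small, so that the average over $t\in\cT$ of $E\nu_0=P(\mathsf S_0<s_0)$ is at most $1/2$. Since $p^2\ge m$,
\[
s_0=\tfrac12\prod_{j<J}\bigl(c_0\eta\,p^2hd^j/4\bigr)\ge c\,\Pi_k(mh)=\frac c{M\gamma}.
\]
The Cholesky pivot of $I+M\gamma\mathsf G$ at $t$ is at least $1+M\gamma\mathsf S_0$. Hence (\ref{thin}) gives $F(DM)\ge\frac12D\log(1+c)$. This proves the lemma.

\medskip
We now complete the proof of part (b). Let $m_0=\max(m_*,\,y_0r/\Delta)$. By (\ref{fix}), (\ref{flat}) and (\ref{count}),
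\[
m_0^{-\beta}\,\Pi_k(m_0\Delta/r)=r,\qquad N(m_0)\ge nr .
\]
Put $M=\lceil1/r\rceil\le2/r$ and $D=\lceil n/M\rceil\le2N(m_0)$. Fix an integer $H\ge\max(2,\,2C_1/c_1)$, and let $m=256^lm_0$, where $l$ is the least integer with $512^l\ge2H$. By (\ref{growth}), $N(m)\ge HD$.

Construct $\Phi$ for this pair $(m,M)$, which is allowed because $mh\ge m_0\Delta/r\ge y_0\ge d^{1-k}$. Since $m/m_0$ is a constant, $\Phi$ is $m_0$-regular. Moreover, $\gamma\le r/\Pi_k(m_0\Delta/r)=m_0^{-\beta}$. Let
\[
Q_i=\gamma\,\Phi(x_i)^\top\Bigl\{I+\gamma\sum_{i'<i}\Phi(x_{i'})\Phi(x_{i'})^\top\Bigr\}^{-1}\Phi(x_i).
\]
Then $F(i+1)-F(i)=E\log(1+Q_i)\le EQ_i$. Deleting the term $i'=0$ can only increase $Q_i$, so $EQ_i$ is nonincreasing in $i$ by stationarity. As $DM\ge n$, Lemmas \ref{L5} and \ref{L7} yield
\begin{equation}\label{final}
EQ_n\ge\frac{F(HDM)-F(DM)}{HDM}\ge\frac{c_1H-C_1}{HM}\ge\frac{c_1}{2M}\ge\frac{c_1r}4 .
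\end{equation}
Lemma \ref{L2} now gives the lower bound.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}}. (a) Let $x=L(1)$. Then $r\le x$ by monotonicity. Put $m=\max(1,\,y_0x/\Delta)$, so that $L(m)=x$ by (\ref{flat}), and $nx=Tx/\Delta\le d^{A+k-1}m$. Counting lattice points in two coordinates gives $N(m)\ge m/2$. With $l=\lceil A\rceil+k$, relation (\ref{growth}) gives
\[
N(9^lm)\ge(d+1)^lm/2\ge nx\ge nL(9^lm).
\]
Thus $m_*\le9^lm$, and $r\ge L(9^lm)\ge9^{-l\beta}x$. The formula for an integer $\beta$ holds because the minimum in (\ref{NL}) is then attained at an integer.

(b) If $1/d\le\Delta^{1/2}\le1$, then $\Pi_\beta(\Delta^{1/2})=\Delta^{1/2}$, and (\ref{fix}) gives $L(1)=\Delta^{1/2}$. For the inequality, take $s=1+u$ in (\ref{NL}).

(c) By (\ref{count}), $r=\max_{m\ge1}\min\{N(m)/n,L(m)\}$. For fixed $d$, $N(m)$ is of order $m^{d/2}$. Without the factor $d^{\alpha(s)}$, the expression minimized in (\ref{NL}) is monotone in $s$. Hence $L(m)$ is of order $\min\{m^{-\beta},\Delta^{\beta/(\beta+1)}\}$, and the claim follows.

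\medskip
\noindent{\bf Proof of Theorem \ref{T3}}. Condition (A3) holds, with $\Lambda$ enlarged if necessary, for
\[
b_i=\Delta^{-1}\int_{t_i}^{t_{i+1}}E\{v(X_t)-v(x_i)\mid\cF_i\}\,dt .
\]
By (\ref{holder}), $Eb_i^2\le C\Delta^{\min(\beta,1)}$. The proof of Theorem \ref{T1}(a) then gives the upper bound.

Given $X$, the $Y_i$ are independent centred normal variables with variances $\Delta^{-1}\int_{t_i}^{t_{i+1}}v(X_t)\,dt$. By Jensen's inequality, the proof of Lemma \ref{L2} remains valid with $\Sigma=I+\gamma\Delta^{-1}\int_0^T\Phi(X_t)\Phi(X_t)^\top dt$. For an integer $R\ge1$, repeat the derivation of (\ref{final}) with $(Rn,\Delta/R,RM)$ in place of $(n,\Delta,M)$. This leaves $h$, $D$, $m$ and $\Phi$ unchanged, and replaces $\gamma$ by $\gamma/R$. After multiplication by $R$ it gives
\[
E\,\gamma\,\Phi(X_T)^\top\Bigl\{I+\frac\gamma R\sum_{i<Rn}\Phi(X_{i\Delta/R})\Phi(X_{i\Delta/R})^\top\Bigr\}^{-1}\Phi(X_T)\ge\frac{c_1}{2M}.
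\]
Let $R\to\infty$ and use bounded convergence to obtain the lower bound $cr$. The last assertion follows from Theorem \ref{T2}(a), because $\Delta^{\min(\beta,1)}\le\Delta^{\beta/(\beta+1)}\le L(1)$.

\medskip
\noindent{\bf Proof of Theorem \ref{T4}}. Let $x=L(1)$, so that $x\le1$ and $nx\ge n^{1/(\beta+1)}$. Take the candidate with $m=1$ and $1/(2x)<M\le1/x$. By (\ref{fix}), $\Pi_k(\mu M\Delta)\le\Pi_\beta(\mu\Delta/x)\le x\mu^\beta$ for $\mu\ge1$. Minkowski's inequality and Lemma \ref{L4} give
\[
\{E\,\bv^\top(I+K_M^L)^{-1}\bv\}^{1/2}\le\int\{E\,\chi_\omega^*(I+K_M^L)^{-1}\chi_\omega\}^{1/2}\,|\nu|(d\omega)\le C(nx)^{1/2}.
\]
The first assertion now follows from Lemmas \ref{L3} and \ref{L4} and from (\ref{agg}).

For the increments of $S$, the conditional fourth moments of $Y_i$ are bounded, and the drift changes $b_i$ by at most $C\Delta^{1/2}$. By Minkowski's inequality and (A1), $v(X_t)-v(x_i)$ has $L^2$ norm at most $\int\min(2,\Lambda|\omega|\Delta^{1/2})\,|\nu|(d\omega)$ for $t_i\le t\le t_{i+1}$. Hence $Eb_i^2\le C\Delta^{\min(\beta,1)}\le CL(1)$, which completes the proof.

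\bigskip
\begin{center}{\bf References}\end{center}
\begin{itemize}
\item[] Bandi, F.M. \& Moloche, G. (2018). On the functional estimation of multivariate diffusion processes. {\em Econometric Theory} {\bf 34}, 896--946.

\item[] Barron, A.R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. {\em IEEE Trans. Inform. Theory} {\bf 39}, 930--945.

\item[] Bickel, P.J. \& Li, B. (2007). Local polynomial regression on unknown manifolds. {\em IMS Lecture Notes Monogr. Ser.} {\bf 54}, 177--186.

\item[] Brascamp, H.J. \& Lieb, E.H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\em J. Funct. Anal.} {\bf 22}, 366--389.

\item[] Bshouty, N.H., Mossel, E., O'Donnell, R. \& Servedio, R.A. (2005). Learning DNF from random walks. {\em J. Comput. System Sci.} {\bf 71}, 250--265.

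\item[] Cavaretta, A.S., Micchelli, C.A. \& Sharma, A. (1980). Multivariate interpolation and the Radon transform. {\em Math. Z.} {\bf 174}, 263--279.

\item[] Chorowski, J. (2018). Nonparametric volatility estimation in scalar diffusions: optimality across observation frequencies. {\em Bernoulli} {\bf 24}, 2934--2990.

\item[] Cornacchia, E., Mikulincer, D. \& Mossel, E. (2026). The benefits of temporal correlations: SGD learns $k$-juntas from random walks efficiently. arXiv:2605.10237.

\item[] Davis, P.J. (1963). {\em Interpolation and Approximation}. Blaisdell, New York.

\item[] Fan, J., Fan, Y. \& Jiang, J. (2007). Dynamic integration of time- and state-domain methods for volatility estimation. {\em J. Am. Statist. Assoc.} {\bf 102}, 618--631. Preprint, 2005.

\item[] Fan, J., Fan, Y. \& Lv, J. (2007). Aggregation of nonparametric estimators for volatility matrix. {\em J. Financial Econometrics} {\bf 5}, 321--357.

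\item[] Florens-Zmirou, D. (1993). On estimating the diffusion coefficient from discrete observations. {\em J. Appl. Prob.} {\bf 30}, 790--804.

\item[] Foster, D.P. \& Nelson, D.B. (1996). Continuous record asymptotics for rolling sample variance estimators. {\em Econometrica} {\bf 64}, 139--174.

\item[] Ghorbani, B., Mei, S., Misiakiewicz, T. \& Montanari, A. (2021). Linearized two-layers neural networks in high dimension. {\em Ann. Statist.} {\bf 49}, 1029--1054.

\item[] Gloter, A. \& Yoshida, N. (2026). Risk comparison theorems and application to deep learning of diffusion coefficients. arXiv:2609.13898.

\item[] Han, Y., Jana, S. \& Wu, Y. (2023). Optimal prediction of Markov chains with and without spectral gap. {\em IEEE Trans. Inform. Theory} {\bf 69}, 3920--3959.

\item[] Hoffmann, M. (1999). $L_p$ estimation of the diffusion coefficient. {\em Bernoulli} {\bf 5}, 447--481.

\item[] Hoffmann, M. \& Ray, K. (2022). Nonparametric Bayesian estimation in a multidimensional diffusion model with high frequency data. arXiv:2211.12267.

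\item[] Morgan, J.P. (1996). {\em RiskMetrics Technical Document}, 4th edition. New York.

\item[] Ribordy, M. (2026). Minimax estimation of the diffusion coefficient of a multidimensional stochastic process via neural networks. arXiv:2612.43998.

\item[] Vovk, V. (2001). Competitive on-line statistics. {\em Int. Statist. Rev.} {\bf 69}, 213--248.

\item[] Yang, Y. \& Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. {\em Ann. Statist.} {\bf 27}, 1564--1599.

\item[] Zhdanov, F. \& Kalnishkan, Y. (2013). An identity for kernel ridge regression. {\em Theoret. Comput. Sci.} {\bf 473}, 157--178.
\end{itemize}

\end{document}
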